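\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\OO{\mathcal{O}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\GU{\mathrm{GU}}
\def\Sp{\mathrm{Sp}}
\def\PSp{\mathrm{PSp}}
\def\LL{\mathrm{L}}
\def\UU{\mathrm{U}}
\def\A{\mathrm{A}}
\def\SS{\mathrm{S}}
\def\GG{\mathrm{G}_2}
\def\Suz{\mathrm{Suz}}
\def\Sym{\mathrm{Sym}}
\def\Tor{\mathrm{Tor}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Quasisimple groups, primitive groups and quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We complete the classification of the finite primitive groups, and of the representations of finite quasisimple groups, whose quotient singularities are weakly-exceptional. Primitive examples exist exactly in prime dimensions and in dimensions $4$, $6$, $8$, $9$ and $12$. The quasisimple examples of dimension greater than $6$ are $\SL_2(17)$ and $4_1.\LL_3(4)$ in dimension $8$, and $2.\GG(4)$ and $6.\Suz$ in dimension $12$.
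\end{abstract}

\maketitle

\section{Introduction}

Du Val singularities of type $\mathbb{E}$ have higher-dimensional analogs, the exceptional singularities of Shokurov. If the type $\mathbb{D}$ is allowed too, one arrives at the weakly-exceptional singularities, which are those with a unique purely log terminal blow up. For quotient singularities both notions can be expressed in terms of projective geometry.

Let $U=\C^n$ with $n\ge 2$, let $G\subset\GL(U)$ be a finite group without reflections, and let $\bar G$ be its image in $\PGL(U)$. By \cite[\S3]{ChSh09}, the singularity $U/G$ is weakly-exceptional (exceptional, respectively) if and only if the pair $(\P^{n-1},D)$ is log canonical (Kawamata log terminal, respectively) for every $\bar G$-invariant effective $\mathbb{Q}$-divisor $D$ of degree $n$. We then call $G$ itself weakly-exceptional (exceptional, respectively). These properties depend only on $\bar G$ and pass to larger groups. A weakly-exceptional group is irreducible and has no semi-invariants of degree less than $n$. An exceptional group has none of degree $n$ either.

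\begin{example}\label{example:Heisenberg}
We say that $G$ is \emph{of Heisenberg type} if $\bar G$ has an elementary abelian normal subgroup $\bar E$ with irreducible preimage. Then $n=p^k$ for a prime $p$, one has $\bar E\cong\F_p^{2k}$, and $H=\bar G/\bar E$ is a subgroup of $\Sp_{2k}(p)$. If $k=1$, then $G$ is weakly-exceptional, see \cite[Theorem~1.15]{Crelle}.
\end{example}

Primitive weakly-exceptional groups are known for $n\le 6$ by the work of Markushevich and Prokhorov, Sakovics, and Cheltsov and Shramov (see \cite{MarPr99,Sak10,ChSh09,ChSh10,Crelle}). In higher dimensions, Sakovics studied the case of prime $n$ in \cite{Sak14}, and Cheltsov and Shramov proved in \cite{Gokova} that $3^{1+4}{:}\Sp_4(3)\subset\SL_9(\C)$ is exceptional. In \cite{Sporadic} they showed that the stem extensions of sporadic simple groups give just two weakly-exceptional groups, namely $2.\mathrm{J}_2\subset\SL_6(\C)$ and $6.\Suz\subset\SL_{12}(\C)$. Tiep \cite{Tiep} proved that every $G$ has a semi-invariant of degree at most $Cn$ for a large absolute constant $C$, which does not obstruct weak exceptionality.

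Our first result extends the theorem of \cite{Sporadic} from the sporadic groups to all finite simple groups. We use the notation of \cite{Atlas}.

\begin{theorem}\label{theorem:quasisimple}
Let $U$ be a faithful $n$-dimensional representation of a finite quasisimple group $G$. The singularity $U/G$ is exceptional if and only if $U$ is irreducible and $G$ is in the middle column of the following table. It is weakly-exceptional but not exceptional if and only if $U$ is irreducible and $G$ is in the right column.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$n$ & exceptional & weakly-exceptional, not exceptional\\
\hline
$2$ & $2.\A_5$ & \\
$3$ & $\LL_2(7)$, $3.\A_6$ & \\
$4$ & $2.\A_6$, $2.\A_7$, $\Sp_4(3)$ & $\SL_2(7)$\\
$6$ & $6.\A_7$, $2.\mathrm{J}_2$ & $6.\A_6$, $\UU_3(3)$, $6.\LL_3(4)$, $6_1.\UU_4(3)$\\
$8$ & & $\SL_2(17)$, $4_1.\LL_3(4)$\\
$12$ & & $2.\GG(4)$, $6.\Suz$\\
\hline
\end{tabular}
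\end{center}
\end{theorem}

The rows with $n\le 6$ are taken from the papers quoted above. What is new is the three examples $\SL_2(17)$, $4_1.\LL_3(4)$, $2.\GG(4)$, and the completeness of the table. In fact, one can replace quasisimple groups by arbitrary primitive ones.

\begin{theorem}\label{theorem:main}
Let $G\subset\GL_n(\C)$ be a finite primitive group without reflections, where $n\ge 7$. Then $\C^n/G$ is weakly-exceptional if and only if one of the following holds:
\begin{enumerate}
\item $n$ is a prime and $G$ is of Heisenberg type;
\item $n=8$, the group $G$ is of Heisenberg type, and $H$ is one of the groups $\SL_2(8)$, $\SL_2(8){:}3$, $\Omega_6^-(2)$, $\Omega_6^-(2){:}2$, $\Sp_6(2)$;
\item $n=9$, the group $G$ is of Heisenberg type, and $H$ is $2^{1+4}_-.\A_5$ or $\Sp_4(3)$;
\item $n=8$, and $\bar G$ contains as a normal subgroup the image of an irreducible group $\SL_2(17)$ or $4_1.\LL_3(4)$;
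\item $n=12$, and $\bar G$ contains as a normal subgroup the image of an irreducible group $2.\GG(4)$ or $6.\Suz$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Weakly-exceptional quotients of $\C^n$ by primitive groups exist if and only if $n$ is a prime or $n\in\{4,6,8,9,12\}$.
\end{corollary}

We do not classify the imprimitive weakly-exceptional groups, of which there are infinitely many in every dimension (see \cite{Crelle}).

The plan is that of \cite{Sporadic}: most groups are excluded by invariants of low degree, and for the rest one studies the subvariety provided by \cite[Theorem~1.12]{Crelle}. We use the free resolution of this subvariety in place of a computer search through Hilbert polynomials. As $2.\GG(4)\subset 6.\Suz$, this also gives a short proof of the result of \cite{Sporadic} on the Suzuki group. To find invariants we estimate characters of symmetric powers, as Tiep does in \cite{Tiep}, but our estimates have to work in degrees below $n$.

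The proofs depend on the classification of finite simple groups, on the tables of \cite{Atlas} and \cite{HM}, and on the computations for sporadic groups reported in \cite{Sporadic}. The computations with symmetric powers that we need in addition are collected in Appendix~\ref{section:appendix}.

\section{Invariant subvarieties}

From now on $G$ is a finite subgroup of $\SL(U)$. We put $R=\Sym(U^\vee)$, and denote by $\chi$ and $\chi_d$ the characters of $U$ and $R_d$. A representation of $G$ has \emph{weight} $j$ if the scalar matrices in $G$ act on it as they do on $R_j$.

\begin{lemma}\label{lemma:obstruction}
Suppose that the base locus of a $G$-invariant linear system of hypersurfaces of degree $d$ has a component of codimension $c$ with $cd<n$. Then $G$ is not weakly-exceptional. This is the case if $R_d$ has a subrepresentation of dimension $r>0$ with $rd<n$.
\end{lemma}

\begin{proof}
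Add up the translates of a member of the system and rescale the sum to degree $n$. Its multiplicity along the component is at least $n/d>c$, so the pair is not log canonical.
\end{proof}

The group-theoretic part of the next lemma is standard (cf. \cite{GurTiep}).

\begin{lemma}\label{lemma:reduction}
Let $G$ be primitive and weakly-exceptional. Then either $G$ is of Heisenberg type and $H$ is irreducible on $\F_p^{2k}$, or $G$ has an irreducible quasisimple normal subgroup.
\end{lemma}

\begin{proof}
Let $N\subset G$ be the preimage of a minimal normal subgroup $\bar N\subset\bar G$. By primitivity, $U$ is an isotypic representation of $N$. If it is reducible, then $G$ preserves a decomposition $U=U_1\otimes U_2$ with factors of dimensions $2\le a\le b$. The maximal minors have degree $a$ and vanish in codimension $b-a+1$. Since $a(b-a+1)<ab$, this contradicts Lemma~\ref{lemma:obstruction}.

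Thus $N$ is irreducible. If $\bar N$ is abelian or simple, we are done. Otherwise $U=W^{\otimes k}$ and $\bar G\subset\PGL(W)\wr\SS_k$, where $k\ge 2$ and $a=\dim W\ge 2$. For $k=2$ the determinant is a semi-invariant of degree $a<n$.

Let $k\ge 3$ and $d=a^2<n$, and let $P$ be the representation of $\SS_d$ given by the square Young diagram. By Schur--Weyl duality, the invariants of $\SL(W)^k$ in $R_d$ form the space $(P^{\otimes k})^{\SS_d}$, on which $\SS_k$ acts by permuting the factors. There is a non-zero invariant $\beta\in\Sym^2P$. If $k$ is even, then $\beta^{k/2}\in\Sym^kP$ is a semi-invariant of $G$. If $a=2$, then $\SS_4$ acts on $P$ through $\SS_3$, and again $\Sym^kP$ contains an invariant. Finally, let $k$ be odd and $a\ge 3$. The diagram is self-conjugate, so there is a non-zero invariant $\tau\in P^{\otimes 3}$ by \cite{BB}. We may choose $\tau$ in an irreducible representation of $\SS_3$. The $\SS_k$-orbit of $\tau\otimes\beta^{(k-3)/2}$ then spans a subrepresentation of $R_d$ of dimension at most $2\binom k3<a^{k-2}$. In all cases we contradict Lemma~\ref{lemma:obstruction}.
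\end{proof}

In the opposite direction we use the following

\begin{theorem}[{\cite[Theorem~1.12]{Crelle}}]\label{theorem:Crelle}
If $G$ is not weakly-exceptional, then there is a $\bar G$-invariant irreducible projectively normal subvariety $X\subsetneq\P^{n-1}$ of Fano type such that $H^i(\OO_X(m))=0$ for all $i\ge 1$ and $m\ge 0$.
\end{theorem}

Until the end of this section, suppose that $G$ is irreducible, has no semi-invariants of degree less than $n$, and is not weakly-exceptional. Let $I\subset R$ be the ideal of $X$, and let $c$ be its codimension. Let $a\ge 2$ be the least integer with $I_a\ne0$, and put $r=\dim I_a$. Write the Hilbert series of $R/I$ as
$$
\frac{h_0+h_1t+\ldots+h_st^s}{(1-t)^{n-c}}=\frac{K(t)}{(1-t)^n},\qquad h_s\ne0,\qquad K(t)=\sum K_jt^j.
$$

\begin{lemma}\label{lemma:numerics}
One has $c\ge 2$ and $\deg K=c+s\le n-1$. Each $K_j$ is an alternating sum of dimensions of representations of weight $j$, and $h_s$ is the dimension of a representation of weight $c+s$. Furthermore, $h_j=\binom{j+c-1}{j}$ for $j<a$, and $h_a=\binom{a+c-1}{a}-r\ge0$. In particular, one of the following holds:
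\begin{itemize}
\item[(A)] $a+c=n$, $s=a-1$, $r=\binom{n-1}{a}$ and $h_s=\binom{n-2}{a-1}$;
\item[(B)] $a+c\le n-1$ and $r\le\binom{n-2}{a}$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $G$ is irreducible, $X$ is not a point. It has rational singularities, so $H^i(\OO_X(m))=0$ for $m<0$ and $i<\dim X$ by Kodaira vanishing. Together with Theorem~\ref{theorem:Crelle}, this shows that $R/I$ is Cohen--Macaulay. Its top local cohomology vanishes in non-negative degrees, so $s<n-c$. If $c=1$, then $X$ is given by a semi-invariant of degree $s+1<n$, which is excluded.

The space $\Tor_i^R(R/I,\C)_j$ is a representation of weight $j$, and $K_j$ is the alternating sum of the dimensions of these spaces. The sequence $(h_j)$ is the Hilbert function of the quotient of $R/I$ by $n-c$ general linear forms. This gives the formulas for $h_j$ with $j\le a$, and the inequality $a\le s+1$. The top degree component of this quotient lies in its socle, whence $h_s=\dim\Tor^R_c(R/I,\C)_{c+s}$.
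\end{proof}

\begin{lemma}\label{lemma:eight}
Suppose in addition that $n=8$, that irreducible representations of odd weight have dimension $8$, $16$, $18$ or more than $20$, that $R_2$ has no non-zero subrepresentations of dimension at most $15$, and that $R_3$ has none of dimension $8$. Then $a=4$, and either $r\le 4$, or $(r,K_6)$ equals $(15,-10)$ or $(7,14)$.
\end{lemma}

\begin{proof}
In case (A) there would be a representation of weight $7$ and dimension $h_s\in\{6,15,20\}$. So we are in case (B), with $a\le5$ and $r\le\binom6a$. This excludes $a=2$ and $a=5$. If $a=3$, then $r\in\{16,18\}$, so $c=4$, $s=3$ and $h_3\in\{4,2\}$, which is impossible in weight $7$.

Thus $a=4$. If $c=3$, then $(h_j)=(1,3,6,10,15-r)$. Looking at weight $7$ we get $h_4\in\{0,8\}$, and $K_6=3h_4-10$. If $c=2$, then $r\le5$. Here $r=5$ would give a representation of weight $5$ and dimension $h_3=4$.
\end{proof}

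\section{The groups $\SL_2(17)$, $4_1.\LL_3(4)$ and $2.\GG(4)$}

We need the following character computations, see Appendix~\ref{section:appendix}.

\begin{lemma}\label{lemma:splitting}
Let $U$ be irreducible, and let $(G,n)$ be $(\SL_2(17),8)$, $(4_1.\LL_3(4),8)$ or $(2.\GG(4),12)$. Then the least degree of a semi-invariant of $G$ is $n$. In the first two cases, the irreducible summands of $R_2$ have dimension at least $18$, and $R_3$ has no summands of dimension $8$. In the third case, $R_2$, $R_3$, $R_4$ are irreducible, and the irreducible summands of $R_5$, $R_6$, $R_7$ have dimension at least $300$.
\end{lemma}

\begin{theorem}\label{theorem:examples}
These three groups are weakly-exceptional but not exceptional.
\end{theorem}

\begin{proof}
They have invariants of degree $n$, so they are not exceptional. Suppose that $G$ is not weakly-exceptional. Note that $I_a$ has no trivial summands, since $a<n$.

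Let $n=8$. The faithful irreducible representations have dimensions $8,16,18$ for $\SL_2(17)$, and $8,56,64,80$ for $4_1.\LL_3(4)$. By Lemma~\ref{lemma:eight}, the space $I_4$ is a representation of $\bar G$ whose dimension is $1,2,3,4,7$ or $15$. But the non-trivial irreducible representations of $\LL_2(17)$ have dimension $9$ or at least $16$, and those of $\LL_3(4)$ have dimension at least $20$. This is a contradiction.

Let $n=12$. The non-trivial irreducible representations of dimension less than $300$ have dimensions $65$ and $78$ in even weight, and $12$ and $104$ in odd weight. By Lemmas~\ref{lemma:splitting} and~\ref{lemma:numerics}, one has $5\le a\le10$.

If $a\le7$, then $r\ge300>\binom{10}{a}$, so we are in case (A) and $r\in\{462,330\}$. Hence $I_a$ is irreducible. This is absurd, because $11$ divides $r$ and does not divide $|G|$. If $a=8$, then $r=165$ or $r\le45$, and $r$ is not a sum of numbers $65$ and $78$. If $a=9$, then $r=55$ or $r\le10$, and $r$ is not divisible by $12$. If $a=10$, then $r\le 11<65$. So all cases are impossible.
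\end{proof}

\section{Heisenberg groups}

Identify $\C^{p^k}$ with the space of functions $f$ on $\F_p^k$. The weight enumerator of a self-dual code $C\subset\F_p^d$ is the polynomial
$$
F_C(f)=\sum_{c^1,\ldots,c^k\in C}\ \prod_{j=1}^d f\big(c^1_j,\ldots,c^k_j\big).
$$
It satisfies $F_C(f\otimes f')=F_C(f)F_C(f')$, and $F_C(\delta_0)=1$ for the delta function $\delta_0$ at the origin.

\begin{theorem}[{\cite{NRS01}, \cite[Theorem~3.5]{NRS04}}]\label{theorem:NRS}
If $p=2$ and $C$ is doubly even, or if $p$ is odd and $(1,\ldots,1)\in C$, then $F_C$ is a semi-invariant of the normalizer of the Heisenberg group. If $p$ is odd, then every $F_C$ is a semi-invariant of $\Sp_{2k}(p)$ acting by the Weil representation; for $k=1$ and $4\mid d$, these polynomials span its invariants of degree $d$.
\end{theorem}

Codes as in the first assertion exist for $d=4p$. One can take the extended Hamming code if $p=2$, and use Witt's theorem if $p$ is odd. Hence we get

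\begin{corollary}\label{corollary:Heisenberg}
A weakly-exceptional group of Heisenberg type has $k=1$ or $n\in\{4,8,9\}$.
\end{corollary}

We need a variant over $\F_4=\{0,1,\omega,\omega^2\}$. Let $Q\subset\SU_2(\C)$ be the quaternion group, and let $w\in\SU_2(\C)$ be an element of order $3$ that permutes $\mathbf i,\mathbf j,\mathbf k$ cyclically. The group $Q_m=Q^{\otimes m}$ acts on $(\C^2)^{\otimes m}$. One has $Q_m/\{\pm1\}\cong\F_4^m$, where $w^{\otimes m}$ acts by $\omega$. Let $\Gamma_m$ be the group of unitary operators that normalize $Q_m$ and commute with $w^{\otimes m}$. Modulo scalars it is $\GU_m(2)$, and the Weil representations of $\SU_m(2)$ are the eigenspaces of $w^{\otimes m}$.

\begin{lemma}\label{lemma:hexacode}
The group $\Gamma_m$ has a semi-invariant of degree $6$ that is non-zero on every eigenspace of $w^{\otimes m}$. It is also a semi-invariant of the group of Heisenberg type with $H=\GU_m(2){:}2$.
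\end{lemma}

\begin{proof}
Let $C\subset\F_4^6$ be the hexacode, realized as the extended quadratic residue code. It is Hermitian self-dual, contains $(1,\ldots,1)$, and differs from its Galois conjugate by a permutation of coordinates. It has $45$ words of weight $4$ and $18$ words of weight $6$.

The preimage of $C$ in $Q_6$ is elementary abelian, and $\{\pm1\}$ has a unique $w$-invariant complement $\tilde C$ in it. Since $\mathbf{ijk}=-1$ and all weights are even, $\tilde C$ is obtained from $C$ by substituting $1,\mathbf i,\mathbf j,\mathbf k$ for $0,1,\omega,\omega^2$. Let $T$ be a unit vector spanning the fixed line of $\tilde C$. In the same way, $T^{\otimes m}$ spans the fixed line of the unique $w$-invariant complement in the preimage of $C\otimes_{\F_4}\F_4^m$. So the sextic
$$
F_m(v)=\big\langle v^{\otimes6},T^{\otimes m}\big\rangle
$$
is a semi-invariant of $\Gamma_m$. It is $Q_m$-invariant because $(1,\ldots,1)\in C$. Let $\sigma$ be an element of the binary octahedral group inverting $w$. It takes $C$ to the conjugate code, so $F_m$ is a semi-invariant of $\sigma^{\otimes m}$ too.

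If $v$ is a unit eigenvector of $w$, then $\langle\mathbf iv,v\rangle=\langle\mathbf jv,v\rangle=\langle\mathbf kv,v\rangle=z$ with $z^2=-1/3$. Averaging over $\tilde C$, we get (cf. \cite{BK})
$$
64\,|F_1(v)|^2=1+45z^4+18z^6\ne0.
$$
Thus $F_m(v_1\otimes\ldots\otimes v_m)=\prod F_1(v_i)\ne0$ for any eigenvectors $v_i$ of $w$.
\end{proof}

In the next two lemmas $G$ is of Heisenberg type and $H$ is irreducible. We take $G$ to be the full preimage of $\bar G$ in $\SL(U)$.

\begin{lemma}\label{lemma:H8}
If $n=8$, then $G$ is weakly-exceptional if and only if $H$ contains $\SL_2(8)$ or $\Omega_6^-(2)$, that is, if and only if $H$ is listed in Theorem~\ref{theorem:main}(2).
\end{lemma}

\begin{proof}
Let $E=4\circ2^{1+6}\subset G$. Representations of odd weight have dimension divisible by $8$. Those of even weight split into linear characters of $E$. In weight $4$ these characters are indexed by the vectors of $\F_2^6$. In weights $2$ and $6$ they are indexed by the quadratic forms that polarize to the symplectic form, $36$ of plus type and $28$ of minus type. The space $R_2$ is the sum of the $36$ characters of plus type.

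Put $M=R_4^E$, so that $\dim M=(330+63\cdot10)/64=15$. The linear system $M$ has no base points, since it contains the squares of the $36$ semi-invariant quadrics of $E$. Differentiation gives an isomorphism $U\otimes M\cong R_3$.

Suppose that $H$ contains neither $\SL_2(8)$ nor $\Omega_6^-(2)$. An irreducible group $H$ does not normalize a non-trivial $2$-subgroup of $\Sp_6(2)$. So the lists of maximal subgroups of $\Sp_6(2)$, $\Omega_6^-(2){:}2$ and $\SL_2(8){:}3$ in \cite{Atlas} show that $H$ lies in one of the groups
$$
\Omega_6^+(2){:}2,\qquad \Sp_2(2)\wr\SS_3,\qquad \GU_3(2){:}2,\qquad \UU_3(3){:}2.
$$
(The subgroups $7{:}6$ and $9{:}6$ of $\SL_2(8){:}3$ lie in the first and the third group, respectively.) In the first case $G$ has a semi-invariant quadric. In the second case it preserves the quartic hyperdeterminant on $(\C^2)^{\otimes3}$. In the third case Lemma~\ref{lemma:hexacode} applies. The group $\UU_3(3)$ has trivial Schur multiplier, and its irreducible representations of dimension at most $15$ have dimensions $1,6,7,14$. So it fixes a vector of $M$, and in the last case $G$ has a semi-invariant quartic. Thus $G$ is not weakly-exceptional.

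Now let $H=\SL_2(8)$. It is transitive on non-zero vectors and on forms of each type. Hence $R_2$ is irreducible, representations of weight $6$ have dimension divisible by $4$, and subrepresentations of $R_4$ of dimension at most $15$ lie in $M$.

Take $g\in G$ whose image in $H$ has order $9$. For $1\le j\le8$ the element $g^j$ fixes no non-zero vector of $\F_2^6$. Therefore $|\chi(g^j)|=1$, and the trace of $g^j$ on $M$ is $\chi_4(g^j)$. The first fact implies that, up to a common factor, the eigenvalues of $g$ are the eight non-trivial ninth roots of unity. So $\chi_4(g)=0$ and $|\chi_4(g^3)|=3$. The Schur multiplier of $\SL_2(8)$ is trivial, and its character table now shows that $M$ is a sum of irreducible representations of dimensions $7$ and $8$. Thus, if $G$ were not weakly-exceptional, Lemma~\ref{lemma:eight} would apply. Its conclusion is impossible, since $r\ge7$ and $4\mid K_6$.

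Finally, let $H=\Omega_6^-(2)$. It is transitive on forms of plus type, and its orbits on non-zero vectors have lengths $27$ and $36$. The group $\bar G$ is the image of the perfect group $G_0=2^{1+6}_-.H\subset\Sp(U)$. On the coset lying over $h\in H$, the function $\chi^2$ has mean $1$ and takes only the values $0$ and $|\ker(h-1)|$. So $\dim(U^{\otimes2j})^{G_0}$ is the number of orbits of $H$ on $(\F_2^6)^{j-1}$. By Witt's theorem this number is $1,3,15$ for $j=1,2,3$. These are also the dimensions of the spaces of invariants of $\Sp(U)$. Hence $G$ has no semi-invariants of degree less than $8$, and in particular $R_3$ has no subrepresentations of dimension $8$.

If $G$ is not weakly-exceptional, then Lemma~\ref{lemma:eight} gives $I_4\subset M$. One has $r\ne15$, because $M$ has no base points. So $r\le4$ or $r=7$. As $\dim M$ is odd, the projective action of $H$ on $M$ lifts to a linear one. The non-trivial irreducible representations of $H$ of dimension at most $7$ have dimensions $5$ and $6$. Thus $I_4$ contains a semi-invariant, which is a contradiction.
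\end{proof}

\begin{lemma}\label{lemma:H9}
If $n=9$, then $G$ is weakly-exceptional if and only if $H$ is $2^{1+4}_-.\A_5$ or $\Sp_4(3)$.
\end{lemma}

\begin{proof}
Let $E=3^{1+4}$. The space $M=R_3^E$ of Coble cubics is a $5$-dimensional representation of $\PSp_4(3)$ defined over $\mathbb{Q}(\sqrt{-3})$, and $U\otimes M\cong R_2$. The representation $\Sym^2M$ is irreducible, so it embeds into $R_6$. On the subspace $\P^4\subset\P^8$ of even functions, the Coble cubics restrict to the partial derivatives of the Burkhardt quartic, which has isolated singularities (see \cite[Chapter~5]{Hunt}). So the base locus of $M$ has codimension at least $4$.

Suppose that $G$ is weakly-exceptional, and let $\bar H$ be the image of $H$ in $\PSp_4(3)$. By Lemma~\ref{lemma:obstruction}, the representation $M$ of $\bar H$ has no summands of dimension $1$ or $2$, and is not orthogonal. Hence it is irreducible, and $5$ divides $|\bar H|$. By \cite{Atlas}, either $\bar H$ is $\PSp_4(3)$ or $2^4{:}\A_5$, or it lies in a subgroup $\SS_6$, $\A_5$ or $2^4{:}\mathrm{D}_{10}$. All representations of $\SS_6$ and $\A_5$ are orthogonal. For $2^4{:}\mathrm{D}_{10}$, the representation $M$ is induced from a linear character of a $2$-group with values in $\mathbb{Q}(\sqrt{-3})$, so it is orthogonal as well. Thus $H$ is as stated.

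Conversely, let $H=2^{1+4}_-.\A_5$. This group is perfect, is transitive on the $80$ non-zero vectors of $\F_3^4$, and is irreducible on $M$. By \cite{Gokova}, the irreducible summands of $R_6^E$ under $\Sp_4(3)$ have dimensions $4$, $15$ and $24$. The permutation representation on the $27$ cosets of $H$ has summands of dimensions $1$, $6$ and $20$. So $G$ has no semi-invariants of degree $3$ or $6$. As in \cite{Gokova}, we note that representations of weight prime to $3$ have dimension divisible by $9$. Hence there are no semi-invariants of degree less than $9$.

Suppose that $G$ is not weakly-exceptional. Since $R_2$ is irreducible, $I_2=0$. By Lemma~\ref{lemma:numerics}, the number $\kappa=\dim I_3$ is at most $56<80$, so $I_3=0$ or $I_3=M$. Using $K(1)=0$, we get
$$
K(t)\equiv1-\kappa t^3+(\kappa-1)t^6\pmod 9.
$$
Since $c\ge2$, one has $0=K'(1)\equiv3\kappa-6$, so $\kappa=5$. Then $c\ge4$, and
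$$
0=\tfrac16K'''(1)\equiv-5+20\cdot4\pmod9,
$$
which is false.
\end{proof}

\section{Almost simple groups}

In this section $G$ has an irreducible quasisimple normal subgroup $L$, and is the full preimage of $\bar G$ in $\SL(U)$. Put $S=L/Z(L)$ and $A=\bar G/S$. Then $A\subset\mathrm{Out}(S)$, and $A$ fixes the character of $L$ on $U$. We are going to prove

\begin{theorem}\label{theorem:almost-simple}
If $n\ge7$ and $G$ is weakly-exceptional, then $(L,n)$ is one of the pairs $(\SL_2(17),8)$, $(4_1.\LL_3(4),8)$, $(2.\GG(4),12)$, $(6.\Suz,12)$.
\end{theorem}

Suppose that $G$ is a counterexample. Then $U$ is not an orthogonal representation of $L$, since the invariant quadratic form would be a semi-invariant of $G$. The group $G/L$ is a central extension of $A$. Its irreducible representations have dimension at most $\sqrt{|A|}$, and dimension $1$ if $A$ is cyclic. So Lemma~\ref{lemma:obstruction} gives

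\begin{lemma}\label{lemma:descent}
If $L$ has an invariant of degree $d$, then $d\sqrt{|A|}\ge n$. If moreover $A$ is cyclic, then $d\ge n$.
\end{lemma}

By this lemma and the computations in \cite[Appendix~A]{Sporadic}, the group $S$ is neither a sporadic group nor the Tits group.

\begin{lemma}\label{lemma:explicit}
The representation $U$ is none of the following:
\begin{enumerate}
\item a Weil representation of $\SL_m(q)$ with $m\ge3$;
\item a Weil representation of $\SU_m(2)$ with $m\ge5$, or of $\SU_m(3)$ with $m\ge4$;
\item a Weil representation of $\Sp_{2m}(p^f)$ with $m\ge2$, $3\le p\le19$ and $n\ge13$;
\item a basic spin representation of $2.\A_m$ with $11\le m\le15$.
\end{enumerate}
Moreover, one has $n\ge46$.
\end{lemma}

\begin{proof}
In each case we contradict Lemma~\ref{lemma:descent} or Lemma~\ref{lemma:obstruction}.

(1) Being non-orthogonal, $U$ is induced from a linear character of order dividing $q-1$, and $n=(q^m-1)/(q-1)$. So $\sum x_i^{q-1}$ is an invariant, while $|A|\le q^2$.

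(2) For $\SU_m(2)$, Lemma~\ref{lemma:hexacode} gives an invariant of degree $6$. Here $|A|\le2$ if $m=5$, while $|A|\le6$ and $n\ge21$ if $m\ge6$.

For $\SU_m(3)\subset\Sp_{2m}(3)$, the representation $U$ is an eigenspace of the $m$-th tensor power of the Fourier transform on $\C^3$. So it contains a tensor product of the eigenvectors $(0,1,-1)$ and $(1\pm\sqrt3,1,1)$. Let $C$ be the extended ternary Golay code, chosen to contain $(1,\ldots,1)$. Then $F_C(0,1,-1)=24$. The value $F_C(1+\sqrt3,1,1)$ is positive, so its Galois conjugate is non-zero as well. Thus $F_C|_U$ is a non-zero invariant of degree $12$. One has $|A|\le8$, and $n\ge60$ if $m\ge5$. If $m=4$, then either $L=4.\UU_4(3)$ and $A$ is cyclic, or $L=2.\UU_4(3)$ and $U\cong\Lambda^3\C^6$ has a quartic invariant.

(3) Up to an automorphism of $L$, the representation $U$ is the space of even or of odd functions on $\F_p^{mf}$. The group $A$ is cyclic, since the diagonal automorphism does not fix $U$. So it is enough to find a self-dual code $C$ of length $12$ with $F_C|_U\ne0$. For even functions any code will do. The group $\SL_2(p)$ has an invariant of degree $12$ on the odd functions on $\F_p$, see Appendix~\ref{section:appendix}. By Theorem~\ref{theorem:NRS}, there are a code $C$ and an odd function $\varphi$ on $\F_p$ with $F_C(\varphi)\ne0$. Then $F_C(\varphi\otimes\delta_0)\ne0$.

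(4) Here $U$ is the restriction of a half-spin representation of $\mathrm{Spin}_{10}$, $\mathrm{Spin}_{12}$ or $\mathrm{Spin}_{14}$. In the first case $n=16$ and $A$ is trivial, and the quadrics through the spinor variety have a base locus of codimension $5$. In the other two cases there are invariants of degrees $4$ and $8$, respectively (see \cite{SK}).

The remaining representations with $7\le n\le45$ are treated in Appendix~\ref{section:appendix}. The invariants listed there contradict Lemma~\ref{lemma:descent}.
\end{proof}

For larger $n$ we use an estimate. Fix a $G$-invariant Hermitian form on $U$. Let $G_1\subset G$ be a normal subgroup that contains $L$ and the scalars, and has cyclic quotient. Unless stated otherwise, we take $\bar G_1=S$ if $A$ is cyclic, and $G_1=G$ if it is not. Call a number $b\in[1,n]$ \emph{admissible} if
$$
\big|\det(2-zg)\big|\ge3^{(n-b)/2}
$$
for all non-scalar $g\in G_1$ and all $z\in\C$ with $|z|=1$. If $|\lambda|=1$, then $|2-\lambda|^2=5-4\operatorname{Re}\lambda\ge3^{1-\operatorname{Re}\lambda}$. Hence
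\begin{equation}\label{eq:trace}
\big|\det(2-zg)\big|\ge3^{(n-|\chi(g)|)/2}.
\end{equation}
In particular, an upper bound for $|\chi|$ on the non-scalar elements of $G_1$ is admissible.

Let $e$ be the number of scalar matrices in $[G,G]$. It divides $n$. The ratio $e/|Z(L)|$ is the order of a cyclic quotient of the Schur multiplier of $A$. So it is at most $\sqrt{|A|}$, and equals $1$ if $A$ is cyclic. Put
$$
\theta=\frac{(n-e)(2n-e)}{2n^2},\qquad y=3^{\theta/2}.
$$

\begin{lemma}\label{lemma:criterion}
Suppose that $e<n$, that $b$ is admissible, and that
\begin{equation}\label{eq:criterion}
|\bar G_1|<\frac{\min\big(y^{n-1},\,b^2y^{n-b}\big)}{8\sqrt n}.
\end{equation}
Then $G$ has a semi-invariant of degree $d=n-e$.
\end{lemma}

\begin{proof}
Since $e$ divides $d$, there is a linear character of $G$ of weight $d$. Its restriction to $G_1$ occurs in $R_d$ provided that $\sum|\chi_d(g)|<\chi_d(1)$, the sum being over the non-trivial elements of $\bar G_1$. The corresponding isotypic subspace is then $G$-invariant, and it contains a semi-invariant of $G$ because $G/G_1$ is cyclic.

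Put $t=d/(n+d)$, so that $t/(1-t)^2=2\theta$. For $|\lambda|=1$ we have
$$
\frac{|1-t\lambda|^2}{(1-t)^2}=1+2\theta|1-\lambda|^2\ge\big(1+2|1-\lambda|^2\big)^\theta=|2-\lambda|^{2\theta}.
$$
Let $g\in G_1$ be non-scalar, and put $x=\min(|\chi(g)|,b)$. Apply Cauchy's inequality to $\det(1-\zeta g^{-1})^{-1}=\sum\chi_j(g)\zeta^j$ on the circle $|\zeta|=t$. By \eqref{eq:trace} and admissibility, this gives
$$
|\chi_d(g)|\le t^{-d}(1-t)^{-n}y^{x-n}.
$$
On the other hand, the standard bound $\binom{n+d}{d}t^d(1-t)^n\ge(2n+2d)^{-1/2}$ gives $\chi_d(1)\,t^d(1-t)^n\ge1/(4\sqrt n)$. The function $y^x/x^2$ is log-convex on $[1,b]$, so
$$
\frac{|\chi_d(g)|}{\chi_d(1)}\le4\sqrt n\,y^{x-n}\le4\sqrt n\,\big(1+|\chi(g)|^2\big)\max\big(y^{1-n},\,b^{-2}y^{b-n}\big).
$$
The sum of $1+|\chi|^2$ over $\bar G_1$ is $2|\bar G_1|$, and the assertion follows.
\end{proof}

The next lemma gives an admissible number without any knowledge of $\chi$. The idea of taking commutators with an element closest to the scalars goes back to the classical proofs of Jordan's theorem.

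\begin{lemma}\label{lemma:commutator}
Suppose that every non-trivial element of $\bar G$ commutes with a proportion at most $\phi$ of the elements of every non-trivial conjugacy class of $\bar G$. Then $b=(3+\phi)n/4$ is admissible.
\end{lemma}

\begin{proof}
We first check that for $|\lambda|=|\mu|=1$ one has
\begin{equation}\label{eq:pair}
|2-\lambda|\,|2-\mu|\ge3^{|\lambda-\mu|^2/4}.
\end{equation}
Write $\lambda,\mu$ as $\nu\exp(\pm\alpha\sqrt{-1})$ with $\cos\alpha\ge0$. The square of the left hand side is $(4\operatorname{Re}\nu-5\cos\alpha)^2+9\sin^2\alpha$. So the left hand side is at least $3|\sin\alpha|$, and it is at least $5-4\cos\alpha$ when $|\sin\alpha|\le1/2$. In either case it is at least $1+2\sin^2\alpha\ge3^{\sin^2\alpha}$, which is \eqref{eq:pair}.

Choose a non-scalar $u\in G$ with $|\chi(u)|=\rho n$ maximal, and multiply it by a scalar of modulus $1$ so that its trace is $\rho n$. Put $B=u-\rho$. In the Hilbert--Schmidt norm, $\|B\|^2=(1-\rho^2)n>0$. Let $g\in G$ be non-scalar. If $h\in G$ and the commutator of $g$ and $u^h$ is not a scalar, then its trace has modulus at most $\rho n$, so
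$$
\|gB^h-B^hg\|^2=\|gu^h-u^hg\|^2\ge2(1-\rho)n\ge(1-\rho^2)n.
$$

Take an orthonormal basis in which $zg$ is diagonal with eigenvalues $\lambda_i$. Let $p_{ij}$ be the average of $|(B^h)_{ij}|^2/(1-\rho^2)$ over $h\in G$. By Schur's lemma, the averages of $(BB^*)^h$ and $(B^*B)^h$ are both equal to the scalar $1-\rho^2$. Hence the matrix $(p_{ij})$ is doubly stochastic. Averaging the last displayed inequality gives $\sum p_{ij}|\lambda_i-\lambda_j|^2\ge(1-\phi)n$. By \eqref{eq:pair},
$$
2\log|\det(2-zg)|=\sum p_{ij}\log\big(|2-\lambda_i|\,|2-\lambda_j|\big)\ge\frac{\log3}{4}(1-\phi)n.\qedhere
$$
\end{proof}

Let $S$ be of Lie type over $\F_q$, and not isomorphic to a group $\LL_2(q')$, $\LL_4(2)$ or $\UU_4(2)$. Liebeck and Saxl \cite[Theorem~1]{LS} proved that in a faithful primitive action of an almost simple group with socle $S$, a non-trivial element $g$ fixes a proportion at most $4/(3q)$ of the points. The same bound follows for every action without $S$-fixed points: consider $\langle S,g\rangle$ acting on a system of maximal blocks in each $g$-invariant orbit of $S$. Applying this to conjugacy classes, we get

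\begin{corollary}\label{corollary:Lie}
For such a group $S$, the number $b=\big(\frac34+\frac1{3q}\big)n$ is admissible.
\end{corollary}

\begin{lemma}\label{lemma:alternating}
The group $S$ is not alternating.
\end{lemma}

\begin{proof}
Let $S=\A_m$. Since $n\ge46$, we have $m\ge8$, $\bar G_1=S$ and $e\le2$. Every non-trivial $g\in\A_m$ has a set of one or two cycles, fixed points included, forming a non-trivial even permutation $\gamma$ of $\ell$ letters such that either $\ell\ge6$, or $\gamma$ has type $(2,2)$ or $(3,1)$. A lift of $g\gamma^{-1}$ centralizes the preimage of $\A_\ell$ in $L$. Hence $|\chi(g)|\le\sum|\psi(\gamma)|$, where $\psi$ runs through the irreducible summands of $U$ under this preimage. If $\ell\ge6$, then the centralizer of $\gamma$ in $\A_\ell$ has order at most $\ell^2/4$, so $|\psi(\gamma)|\le\ell/2$.

Let $L=2.\A_m$. Then $\psi(1)\ge2^{\lfloor\ell/2\rfloor-1}$, and we claim that $|\psi(\gamma)|\le\psi(1)/2$. This is clear for $\ell=8$ and $\ell\ge10$. For $\ell=9$ the centralizer has order $9$, and for $\ell=4,6,7$ one uses the character tables. So $b=n/2$ is admissible. One has $n\ge2^{\lfloor m/2\rfloor-1}$. By \cite{HM} and Lemma~\ref{lemma:explicit}, also $n\ge48$, and $n\ge128$ if $m\ge11$. These bounds imply \eqref{eq:criterion}, a contradiction.

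Let $L=\A_m$. Being non-orthogonal, $U$ is a half of a representation $W$ of $\SS_m$ with self-conjugate diagram. Let $\Sigma_2$, $\Sigma_3$, $\Sigma_{2,2}$ be the scalars by which the corresponding class sums act on $W$. Then $\Sigma_2=0$, and $\Sigma_3+\binom m2$ is the sum of the squares of the contents of the diagram. The identity $\Sigma_2^2=\binom m2+3\Sigma_3+2\Sigma_{2,2}$ gives $\Sigma_{2,2}\le\binom m2$. So on double transpositions
$$
\frac{\chi}{n}\le\frac4{(m-2)(m-3)}\le\frac2{15},
$$
and the Klein four-group on four letters fixes a subspace of dimension at most $0.35n$. On all other summands $|\psi(\gamma)|\le\frac35\psi(1)$, because $\psi(1)\ge\ell-1$ for $\ell\ge6$, and the ratio is at most $1/3$ for $\ell=4$. Thus $b=3n/4$ is admissible. By \cite{HM} one has $n\ge126$, and $n>250$ if $m\ge13$. By \cite{Rasala}, one has $2n\ge m(m-1)(m-5)/6$ if $m\ge15$. Again \eqref{eq:criterion} holds.
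\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:almost-simple}]
We are left with a group $S$ of Lie type over $\F_q$ and a non-orthogonal representation of dimension $n\ge46$ that is not listed in Lemma~\ref{lemma:explicit}. It suffices to verify \eqref{eq:criterion}. In each step we assume that the previous ones do not apply.

\emph{Step 1: $S=\LL_2(q)$.} Take $\bar G_1=\bar G\cap\PGL_2(q)$. Centralizers of non-trivial elements have order at most $2(q+1)\le4(n+1)$, so $b=n/2$ is admissible. One has $e\le4$ and $|\bar G_1|\le(2n+1)^3/2$, and \eqref{eq:criterion} follows.

\emph{Step 2: $U$ is a Weil representation of $\SU_m(q)$ and $n\le250$.} Then $S$ is $\UU_3(q)$ with $8\le q\le16$, or $\UU_4(4)$, $\UU_4(5)$, $\UU_5(4)$. Take $\bar G_1=\bar G\cap\mathrm{PGU}_m(q)$. For non-scalar $g\in\GU_m(q)$, the formula for the Weil characters gives
$$
|\chi(g)|\le\frac1{q+1}\sum_{\xi^{q+1}=1}q^{\dim\ker(g-\xi)}\le\frac{q^{m-1}+2q-1}{q+1}\le0.28n,
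$$
and \eqref{eq:criterion} holds with $b=0.28n$. The closest case is $\UU_4(4)$ with $n=51$, where the two sides are about $1.02\cdot10^9$ and $1.14\cdot10^9$.

\emph{Step 3: $S$ is one of the groups}
\begin{gather*}
\LL_3(4),\ \LL_3(5),\ \LL_3(7),\ \LL_4(3),\ \LL_5(2),\ \UU_3(4),\ \UU_3(5),\ \UU_3(8),\ \UU_4(2),\\
\UU_4(3),\ \UU_5(2),\ \UU_6(2),\ \PSp_4(5),\ \Sp_6(2),\ \PSp_6(3),\ \Omega_7(3),\\
\Omega_8^+(2),\ \Omega_{10}^\pm(2),\ \GG(3),\ \GG(4),\ \mathrm{F}_4(2),\ \mathrm{Sz}(8),\ \mathrm{Sz}(32).
\end{gather*}
By the character tables in \cite{Atlas}, the representations in question satisfy $|\chi|\le n/2$ on the non-scalar elements of $G_1$, and \eqref{eq:criterion} holds with $b=n/2$. The closest cases are $(L,n)=(\Sp_4(5),52)$, $(\UU_5(2),55)$ and $(12.\LL_3(4),48)$. There $|\bar G_1|$ equals $4680000$, $13685760$ and $20160$, while the right hand side exceeds $8\cdot10^6$, $3\cdot10^7$ and $5\cdot10^4$, respectively.

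\emph{Step 4: $n\le250$.} By \cite{HM}, the only pairs $(S,n)$ that may remain are $(\PSp_4(7),150)$, $(\LL_4(4),189)$, $(\UU_4(4),221)$ and $(\LL_4(5),248)$. For these, \eqref{eq:criterion} holds with $b$ from Corollary~\ref{corollary:Lie}.

\emph{Step 5: $n\ge251$.} Since $A$ centralizes $Z(L)$, the bound $e\le|Z(L)|\sqrt{|A|}$ and the minimal degrees in \cite{LaSe,TZ} give $e\le n/17$. Hence $\theta>0.91$. By Corollary~\ref{corollary:Lie}, inequality \eqref{eq:criterion} follows from
\begin{equation}\label{eq:final}
\log_2|\mathrm{Aut}(S)|\le0.18\Big(1-\frac4{3q}\Big)n+8.
\end{equation}
All representations of the simple groups $\Sp_{2m}(2^f)$, $\Omega^\pm_{4m}(2^f)$, $\mathrm{P}\Omega_8^\pm(q)$ and ${}^3\mathrm{D}_4(q)$ are orthogonal (see \cite{VG,Vinroot}), so $L$ is none of these. For the other groups, \eqref{eq:final} follows from $n\ge251$ and the bounds for minimal degrees in \cite{LaSe,TZ}, once they are supplemented as follows.
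\begin{itemize}
\item If $S$ is $\LL_m(q)$ or $\UU_m(q)$ with $m\ge5$, and $U$ is not a Weil representation, then
$n\ge\frac{(q^m-1)(q^{m-1}-q^2)}{(q+1)(q^2-1)}$. For $\LL_6(2)$ one has $n\ge588$. See \cite{TZ}.
\item If $S=\PSp_{2m}(q)$ with $q$ odd, and $U$ is not a Weil representation, then $n\ge\frac{(q^m-1)(q^m-q)}{2(q+1)}$ by \cite{TZ}.
\item If $L=2.\mathrm{P}\Omega_8^\pm(3)$, then $L$ contains $2.\Omega_7(3)$ with the same center, so $n\ge520$ by \cite{Atlas}.
\end{itemize}
Note that the Weil representations still to be considered are those of $\SU_m(q)$ with $q\ge4$ and of $\Sp_{2m}(q)$ with $q\ge23$, and they satisfy \eqref{eq:final}. For orientation, at $n=251$ the right hand side of \eqref{eq:final} exceeds $23$, $33$, $38$, $41$, $44$ for $q=2,3,4,5,7$, and exceeds $45$ for $q\ge8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Necessity follows from Lemma~\ref{lemma:reduction}, Corollary~\ref{corollary:Heisenberg}, Lemmas~\ref{lemma:H8} and~\ref{lemma:H9}, and Theorem~\ref{theorem:almost-simple}. Sufficiency follows from Example~\ref{example:Heisenberg}, the same two lemmas, Theorem~\ref{theorem:examples}, and the inclusion $2.\GG(4)\subset6.\Suz$.
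\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:quasisimple}]
The group $G$ lies in $\SL(U)$, so it has no reflections. We may assume that $U$ is irreducible. For $n\ge7$, apply Theorem~\ref{theorem:almost-simple}, which does not require primitivity, together with Theorem~\ref{theorem:examples} and \cite{Sporadic}. For $n\le5$, see \cite{MarPr99} and \cite[\S\S3--5]{ChSh09}. For $n=6$, see \cite[Theorem~1.14]{ChSh10}, the proof of \cite[Theorem~3.3]{ChSh10}, and \cite[Theorem~1.20]{Crelle}.
\end{proof}

\appendix
\section{Invariants of low degrees}\label{section:appendix}

The assertions below are finite computations with the character tables of \cite{Atlas} and of $\SL_2(q)$. They use the orthogonality relations and the formula $\sum\chi_d(g)t^d=\det(1-tg^{-1})^{-1}$, and were carried out by hand.

\medskip
\emph{The groups of Lemma~\ref{lemma:splitting}.} For $\SL_2(17)$ the representation $U$ is symplectic. The spaces of invariants of degrees $4$, $6$, $8$ have dimensions
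\begin{gather*}
\tfrac{330}{2448}+\tfrac{10}{16}-\tfrac39-\tfrac28-\tfrac3{17}=0,\qquad
\tfrac{1716}{2448}-\tfrac{20}{16}+\tfrac69-\tfrac2{17}=0,\\
\tfrac{6435}{2448}+\tfrac{35}{16}+\tfrac38-\tfrac28+\tfrac1{17}=5.
\end{gather*}
The space $R_2$ has two irreducible summands of dimension $18$, and $R_3$ has three of dimension $16$ and four of dimension $18$.

For $4_1.\LL_3(4)$ the degrees of invariants are divisible by $4$. In degrees $4$ and $8$ one gets
$$
\tfrac{330}{20160}+\tfrac{10}{64}-\tfrac39-\tfrac2{16}+\tfrac27=0,\qquad
\tfrac{6435}{20160}+\tfrac{35}{64}+\tfrac9{16}+\tfrac47=2.
$$
The space $R_2$ is irreducible. The $8$-dimensional representations of weight $3$ occur in $R_3$ with multiplicity $\frac{960}{20160}-\frac39+\frac27=0$.

For $2.\GG(4)$, the next table gives the characteristic polynomial of a lift of $g\in\GG(4)$ in terms of cyclotomic polynomials, and the proportion of such elements $g$.
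\begin{center}\small
\renewcommand\arraystretch{1.25}
\begin{tabular}{|c|c||c|c||c|c|}
\hline
$\Phi_1^{12}$ & $1/251596800$ & $\Phi_5^3$ & $1/150$ & $\Phi_4^2\Phi_{20}$ & $1/10$\\
$\Phi_1^8\Phi_2^4$ & $1/61440$ & $\Phi_1^4\Phi_5^2$ & $1/150$ & $\Phi_3^2\Phi_{12}^2$ & $1/48$\\
$\Phi_4^6$ & $1/3840$ & $\Phi_3^4\Phi_6^2$ & $1/192$ & $\Phi_3^2\Phi_6^2\Phi_{12}$ & $1/24$\\
$\Phi_3^6$ & $1/60480$ & $\Phi_4^2\Phi_{12}^2$ & $1/12$ & $\Phi_{13}$ & $2/13$\\
$\Phi_1^4\Phi_3^4$ & $1/180$ & $\Phi_7^2$ & $1/21$ & $\Phi_5\Phi_{15}$ & $2/15$\\
$\Phi_1^4\Phi_4^4$ & $1/1536$ & $\Phi_4^2\Phi_8^2$ & $1/32$ & $\Phi_3^2\Phi_{15}$ & $2/15$\\
$\Phi_1^4\Phi_2^4\Phi_4^2$ & $1/768$ & $\Phi_1^2\Phi_4\Phi_8^2$ & $1/32$ & $\Phi_{21}$ & $2/21$\\
$\Phi_1^2\Phi_2^2\Phi_4^4$ & $1/512$ & $\Phi_5^2\Phi_{10}$ & $1/10$ & &\\
\hline
\end{tabular}
\end{center}
The characters $\chi_2$, $\chi_3$, $\chi_4$ are irreducible (cf. \cite[Theorem~1.1]{GurTiep}), and $\chi_6$, $\chi_8$, $\chi_{10}$ have mean value $0$. The irreducible representations of dimension less than $300$ are the summands of $\Sym^2U$, $\Lambda^2U$ and $\Lambda^3U$, of dimensions $78$, $1+65$ and $12+104+104$. The table shows that $\chi_6$ is orthogonal to the characters of $\Sym^2U$ and $\Lambda^2U$, and that $\chi_5$ and $\chi_7$ are orthogonal to the character of $\Lambda^3U$. An invariant of degree $12$ exists already for $6.\Suz$, see \cite{Sporadic}.

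\medskip
\emph{Dimensions $7\le n\le12$.} We omit orthogonal representations, sporadic groups, and the representations of Lemma~\ref{lemma:splitting} and Lemma~\ref{lemma:explicit}(1)--(4). By \cite{HM}, the following ones remain. In each case $A$ is cyclic, and $L$ has an invariant of degree $d$.
\begin{center}
\begin{tabular}{|c|l|c|}
\hline
$n$ & $L$ & $d$\\
\hline
$7$ & $\UU_3(3)$ & $3$\\
$8$ & $\SL_2(7)$, $2.\A_6$ & $4$\\
$9$ & $3.\A_6$, $\LL_2(19)$ & $3$\\
$10$ & $2.\A_6$, $\A_7$, $\SL_2(11)$, $\SL_2(19)$, $2.\LL_3(4)$, $\UU_4(2)$ & $4$\\
$11$ & $\LL_2(23)$ & $4$\\
$12$ & $\SL_2(11)$, $\SL_2(13)$, $\SL_2(23)$, $\UU_3(4)$ & $4$\\
$12$ & $6.\A_6$ & $6$\\
$12$ & $\SL_2(25)$, $\Sp_4(5)$ & $8$\\
\hline
\end{tabular}
\end{center}

\medskip
\emph{Dimensions $13\le n\le45$.} With the same omissions, and leaving out the Tits group, $S$ is by \cite{HM} among the groups
\begin{gather*}
\A_6,\ \A_7,\ \A_8,\ \A_9,\ \LL_2(q),\ \LL_3(3),\ \LL_3(4),\ \UU_3(3),\ \UU_3(4),\ \UU_3(5),\\
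\UU_3(7),\ \UU_4(2),\ \UU_4(3),\ \Omega_7(3),\ \GG(3),\ \mathrm{Sz}(8).
\end{gather*}
In every case $L$ has an invariant of degree $12$. For $3_1.\UU_4(3)$ acting on $\Lambda^2\C^6$ or $\Sym^2\C^6$, take a power of the Pfaffian or of the determinant. The groups $3.\GG(3)$ and $3.\Omega_7(3)$ with $n=27$ have cubic invariants, and $\UU_3(5)$ with $n=20$ has quartic invariants.

In all other cases $\chi_{12}(1)=\binom{n+11}{12}$ exceeds the sum of $|\chi_{12}(g)|$ over the non-trivial $g\in S$. For most classes the following bound is enough to see this. If $g$ has order $o$ in $S$, and $|\chi|\le\beta$ on its non-trivial powers, then $|\chi_{12}(g)|$ is at most the coefficient of $t^{12}$ in
$$
(1-t)^{-\beta}(1-t^o)^{-(n-\beta)/o}.
$$
The group $A$ is cyclic, except possibly for $(L,n)=(\UU_3(5),20)$ and $(\LL_3(4),45)$. There $|A|\le6$, and one has $4\sqrt6<20$ and $12\sqrt6<45$.

\medskip
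\emph{Odd functions on $\F_p$.} For $p=3,5,7,11,13,17,19$, the group $\SL_2(p)$ has an invariant of degree $3,12,4,3,4,12,3$, respectively, on this space of dimension $(p-1)/2$. All these degrees divide $12$.

\end{document}
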